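\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\calo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\mero}{\dashrightarrow}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
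\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf Topology of complex manifolds\\[2mm] with a pseudoconvex shell}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
A shell in a compact complex manifold is a strongly pseudoconvex
hypersurface with connected complement. Locally conformally K\"ahler
(LCK) manifolds with potential and Kato manifolds have shells, and we
construct many other LCK manifolds which do. We show that a manifold
with a shell, of dimension at least three, is either inessential or a
modification of an LCK manifold with potential. Our main theorem
restricts the fundamental group in both cases: the class dual to the
shell is never pulled back from a non-elementary hyperbolic linear
group. In particular, the fundamental group is not a cocompact lattice
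in a simple linear Lie group of rank one. Linearity is used only to
apply a known case of Campana's abelianity conjecture. No metric is
needed; the proofs use the dynamics of a contraction of an isolated
singularity.
\end{minipage}
}

\section{Introduction}

We study the following class of manifolds, first considered by
Ma.~Kato \cite{Ka}.

\begin{definition}
Let $M$ be a compact connected complex manifold. A {\bf shell} in $M$
is a compact, connected, smooth, strongly pseudoconvex real
hypersurface $Y\subset M$ such that $M\setminus Y$ is connected. The
Levi form co-orients $Y$, and the intersection number with $Y$ is a
surjection $\chi:\pi_1(M)\arrow\Z$, called {\bf the class of the shell}.
\end{definition}

Throughout, $n=\dim_\C M\geq 3$.

Our motivation is the topology of {\bf locally conformally K\"ahler
(LCK)} manifolds, that is, quotients of K\"ahler manifolds by deck
groups of holomorphic homotheties. An LCK manifold is said to be
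{\bf with potential} if the deck group can be taken to be $\Z$ and the
K\"ahler form has a positive potential which the generator multiplies
by a constant. The topology of these manifolds was described by Ornea
and Verbitsky.

\begin{theorem}[\cite{OV1,OV2}]\label{OV}
In dimension at least $3$, the compact LCK manifolds with potential are
the submanifolds of the Hopf manifolds
$(\C^N\setminus\{0\})/\langle\Lambda\rangle$, where $\Lambda$ is an
invertible linear contraction. Each of them is diffeomorphic to a
Vaisman manifold.
\end{theorem}

Here is how shells relate to what is known.

(1) An LCK manifold with potential has a shell, which comes from a
component of a regular level of the potential. The class $\chi$ is then
proportional to the Lee class. Theorem \ref{OV} gives an infinite
normal abelian subgroup in $\pi_1(M)$, so that this group cannot be
free and non-abelian \cite{OV2}.

(2) Kokarev \cite{Ko} and Kokarev--Kotschick \cite{KK} used harmonic
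maps to exclude non-abelian free groups and the groups of closed real
hyperbolic manifolds of dimension $\geq 3$. They need a pluricanonical
metric, and this hypothesis forces a potential \cite{OV2}.

(3) Kato manifolds are those in which the shell is a standard sphere.
Many of them are LCK \cite{Br,IOP} and have no potential.

(4) Kato \cite{Ka} classified the surfaces with a shell. Fantini, Favre
and Ruggiero \cite{FFR,Ru} obtained his classification from a study of
self-similar surface singularities. By the recently announced proof of
the global spherical shell conjecture \cite{OA1}, every non-K\"ahler
surface has a shell, except for the Inoue--Bombieri surfaces and their
blow-ups.

(5) In higher dimension, pseudoconvexity alone does not restrict
fundamental groups: every finitely presented group is the group of the
link of an isolated singularity \cite{KaKo}. Any restriction on $M$
has to come from the way $M$ closes up across $Y$.

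\medskip

We prove a higher-dimensional version of Kato's dichotomy
(Theorem \ref{dichotomy}). We then use it to obtain our main result,
Theorem \ref{main}, which says what replaces the normal abelian
subgroup of (1) when there is no potential. Section \ref{examples}
gives LCK manifolds to which these theorems apply and which are of
neither type (1) nor type (3). Some LCK manifolds have no shell, for
instance those of Oeljeklaus and Toma \cite{OT}. We do not know whether
Theorem \ref{main} holds for the Lee class of every compact LCK
manifold.

We shall use Campana's {\bf special} manifolds \cite{Ca}, that is,
those with no fibration onto an orbifold of general type. They enter
only through the next theorem and definition.

\begin{theorem}[\cite{Ca,AC}]\label{core}
Every projective manifold $B$ has a rational fibration
$\mathfrak c:B\mero C$ with connected fibres, the {\bf core}, whose very
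general fibre is special. For any dominant rational map
$\tau:B\mero B$ there is $m>0$ with $\mathfrak c\circ\tau^m=\mathfrak c$.
\end{theorem}

\begin{definition}
A group $Q$ has {\bf property (Ab)} if every homomorphism from the
fundamental group of a special projective manifold to $Q$ has virtually
abelian image.
\end{definition}

\begin{remark}
All subgroups of $\mathrm{GL}(N,\C)$ have property (Ab)
\cite[\S 7]{Ca}. Campana's abelianity conjecture implies that all
groups have it, and a proof is announced in the preprint \cite{OA2}. We
keep (Ab) as a hypothesis, so that nothing below depends on that
preprint.
\end{remark}

\section{Filling the shell}\label{filling}

The construction in this section goes back to Kato \cite{Ka}.

Let $\tilde M\arrow M$ be the $\Z$-covering defined by $\chi$, and lift
$Y$ to $\tilde M$. Let $\gamma$ be the generator of the deck group which
moves $Y$ to its pseudoconvex side, and fix the sign of $\chi$ by
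$\chi(\gamma)=1$. Denote by $W$ the compact region between $Y$ and
$\gamma Y$, and by $X$ the interior of $\bigcup_{j\geq0}\gamma^jW$.

Since $n\geq3$, the theorem of Rossi and Andreotti--Siu \cite{Ro,AS}
identifies a neighbourhood of $Y$ with a neighbourhood of the boundary
of a relatively compact, strongly pseudoconvex domain $V$ in a normal
Stein space. The domain $V$ has finitely many singular points. Glue a
copy of $\overline V$ to $W\cup\dots\cup\gamma^{k-1}W$ along
$\gamma^kY$. Call the interior of the result $V_k$, and let
$\iota_k:V\arrow V_k$ be the inclusion.

The Remmert reduction of $V_k$ is a normal Stein space with the same
boundary collar as $V$. By the Hartogs theorem, it is $V$. We obtain
proper maps $p_k:V_k\arrow V$ with connected fibres, each biholomorphic
over the complement of a finite set. Put
\[ f:=p_1\circ\iota_1:\; V\arrow V. \]
Applying $p_1$ to the innermost copy of $V_1$ gives modifications
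$V_{k+1}\arrow V_k$ over $V$, which send $\iota_{k+1}(x)$ to
$\iota_k(f(x))$. Hence the maps $p_k$ fit together to a holomorphic map
$q:X\arrow V$, and
\[ p_k\circ\iota_k=f^k,\qquad q\circ\gamma=f\circ q. \]

\begin{claim}\label{contraction}
There is $\lambda<1$ such that $\diam h(f(V))\leq\lambda\diam h(V)$ for
all bounded holomorphic functions $h$ on $V$. The sets
$\overline{f^k(V)}$ shrink to a fixed point $o$ of $f$. Over
$V\setminus\{o\}$, the map $q$ is a proper modification, biholomorphic
over the complement of a discrete set.
\end{claim}

\begin{proof}
The set $\overline{f(V)}$ is compact in $V$. If there were no such
$\lambda$, Montel's theorem would give a function $h$ with
$\diam h(V)=\diam h(\overline{f(V)})=1$. This is impossible, because a
non-constant $h$ is open. As $V$ is embedded in some $\C^N$ by bounded
functions, the second assertion follows. Over
$V\setminus\overline{f^k(V)}$ we have $q=p_k$, which gives the third.
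\end{proof}

Let $\calo$ be the local ring of $V$ at $o$, with maximal ideal $\m$,
and let $\ord(h)$ be the largest $j$ with $h\in\m^j$. Fix a resolution
$r:R\arrow V$, biholomorphic over the complement of a finite set, such
that $E:=r^{-1}(o)$ is a simple normal crossing divisor and such that,
near $o$, $r$ is the blow-up of an $\m$-primary ideal $I$. Then $E$ is
connected and projective. We write $E_i$ for its components and put
$G:=\pi_1(E)$. The letter $U$ always denotes a small conical
neighbourhood of $o$, so that $R_U:=r^{-1}(U)$ retracts onto $E$.

\begin{claim}\label{izumi}
There is an integer $C_0$ such that
$\mult_y(h\circ r)\leq C_0\ord(h)$ for all $y\in E$ and all non-zero
$h\in\calo$.
\end{claim}

\begin{proof}
Write the divisor of $h\circ r$ as $\sum a_iE_i+D$, where $D$ contains
no $E_i$. Izumi's theorem \cite{Iz,Re} says that $a_i\leq C\ord(h)$,
with $C$ independent of $h$. Let $y\in E_j$. The effective divisor
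$D|_{E_j}$ is linearly equivalent to $-\sum a_iE_i|_{E_j}$, so its
degree in a fixed projective embedding is at most $C'\max a_i$. This
degree bounds $\mult_y(D|_{E_j})\geq\mult_yD$.
\end{proof}

\begin{remark}\label{pi1}
Removing a proper analytic subset from a connected complex manifold
gives an open set whose fundamental group surjects onto that of the
manifold. The surjection is bijective if the codimension is at least
$2$. Therefore a meromorphic map between manifolds pulls back
coverings, and induces a homomorphism of fundamental groups, defined up
to conjugation. A proper modification of manifolds induces an
isomorphism. In particular,
\[ F:=r^{-1}\circ f\circ r:\;R\mero R \]
induces an endomorphism $\phi$ of $G=\pi_1(R_U)$.
\end{remark}

\section{Essential manifolds with a shell are modifications of LCK
manifolds with potential}

A closed oriented manifold is {\bf inessential} if its fundamental
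class maps to zero in the homology of its fundamental group. The
{\bf mapping torus} of an endomorphism $\phi$ of a group $G$ is
$G*_\phi:=\langle G,t\mid tgt^{-1}=\phi(g)\rangle$.

\begin{theorem}\label{dichotomy}
Let $M$ be a compact complex manifold with a shell, $n\geq 3$.
\begin{enumerate}
\item[(i)] If $f$ is invertible near $o$, then $M$ is a modification,
over finitely many points, of an LCK manifold with potential. Moreover,
$\chi$ is non-zero on the centre of $\pi_1(M)$.
\item[(ii)] Otherwise $\pi_1(M)=G*_\phi$, with $\chi(G)=0$ and
$\chi(t)=1$, and a power of $\phi$ factors through the fundamental
group of a connected projective variety of dimension at most $n-2$.
The manifold $M$ is inessential, and $K_M$ is not pseudoeffective.
\end{enumerate}
\end{theorem}

\begin{proof}
The end of $X$ accumulates on a subvariety $Z$ of $E$. The main point
is that $Z$ cannot contain a divisor unless $f$ is invertible; for
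surfaces, compare \cite{FFR}. Coverings and plurisubharmonic functions
then extend across $Z$, and this gives (ii).

\step{1} Assume that $f$ is invertible near $o$. We linearize it by the
method of \cite{OV1}. On the Banach space of bounded holomorphic
functions on $V$ vanishing at $o$, the operator $f^*$ is compact, and
its spectral radius is less than $1$ by Claim \ref{contraction}. This
space surjects onto $\m/\m^2$, where $f^*$ is invertible. Hence, for
small $\epsilon$, the finite-dimensional spectral subspace for the
eigenvalues of modulus $\geq\epsilon$ also surjects onto $\m/\m^2$. A
basis of this subspace gives an embedding of germs
$e:(V,o)\arrow(\C^N,0)$ with $e\circ f=\Lambda\circ e$, where $\Lambda$
is an invertible linear contraction.

The image germ extends to a closed $\Lambda$-invariant subvariety
$V^0\subset\C^N$, smooth outside $0$. By Theorem \ref{OV}, the manifold
$M_0:=(V^0\setminus\{0\})/\langle\Lambda\rangle$ is LCK with potential.
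The point $\iota_k(o)$ is isolated in the connected fibre
$p_k^{-1}(o)$, so it is the whole fibre. Thus $q^{-1}(o)$ is empty. By
Claim \ref{contraction}, the map $x\mapsto\Lambda^{-k}e(q(\gamma^kx))$,
$k\gg0$, descends to a modification $M\arrow M_0$ over a finite set.

The Zariski closure of $\langle\Lambda\rangle$ preserves the ideal of
$V^0$ modulo each power of the maximal ideal of $0$. So it preserves
the germ of $V^0$, and since it commutes with $\Lambda$, it acts on
$M_0$. Some $\Lambda^m$ with $m>0$ lies in its identity component. A
path from $1$ to $\Lambda^m$ gives a loop of automorphisms of $M_0$.
The orbit of this loop is a central element of $\pi_1(M_0)=\pi_1(M)$ on
which $\chi$ equals $m$. This proves (i).

\step{2} Consider the bimeromorphic maps
$\psi_k:=p_k^{-1}\circ r:R\mero V_k$. Let $Z_k\subset E$ be the set of
points $y$ such that $(y,\iota_k(o))$ lies on the graph of $\psi_k$. It
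is a closed subvariety, and it is connected because $V_k$ is normal.
The map $V_{k+1}\arrow V_k$ shows that $Z_{k+1}\subset Z_k$. Hence
$Z_k=Z$ is independent of $k$ for large $k$.

Let $y\notin Z=Z_k$. Then $\psi_k$ sends a neighbourhood of $y$ to the
complement of a neighbourhood of $\iota_k(o)$. For large $j$, this
image misses $\iota_k(\overline{f^j(V)})$, and so $\psi_{k+j}$ sends the
neighbourhood of $y$ into $X$. We obtain a meromorphic map
\[ \psi:\;R\setminus Z\mero X,\qquad q\circ\psi=r. \]

\step{3} We show that if $Z$ contains a component $D$ of $E$, then $f$
is invertible near $o$.

Near a general point $x\in D$, the map $\psi_k$ is holomorphic and
sends $D$ to $\iota_k(o)$. So we can write
$\psi_k=\iota_k\circ r\circ u_k$ near $x$, where $u_k$ takes values in
$R$ and is holomorphic if $x$ is general. We have
\[ f^k\circ r\circ u_k=r,\qquad f\circ r\circ u_{k+1}=r\circ u_k. \]
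In particular, $u_k$ is injective outside $D$. The valuations
$v_k(h):=\ord_D(h\circ r\circ u_k)$ on $\calo$ are at least $1$ on
$\m$, and satisfy $v_{k+1}(f^*h)=v_k(h)$.

Choose $h_1,\dots,h_n\in\calo$ with
$\eta:=dh_1\wedge\dots\wedge dh_n\neq0$, and put $c:=\ord_D(r^*\eta)$.
Since $r^*\eta=u_k^*\big((f^k\circ r)^*\eta\big)$, the Jacobian of $u_k$
vanishes along $D$ to order at most $c$.

Let $y=u_k(x)$ and $0\neq h\in\calo$. By Skoda's lemma \cite{Sk}, the
function $|h\circ r|^{-2s}$ is integrable near $y$ whenever
$s\cdot\mult_y(h\circ r)<1$. Changing variables, we find that
$|h\circ r\circ u_k|^{-2s}|\Jac u_k|^2$ is integrable near $x$, which
forces $s\,v_k(h)<c+1$. Together with Claim \ref{izumi}, this gives
\[ v_k(h)\leq(c+1)C_0\ord(h)\quad\text{for all }k. \]
Put $j:=(c+1)C_0+1$ and $\mathfrak a_k:=\{h\mid v_k(h)\geq j\}$. Then
$\m^j\subset\mathfrak a_k\subset\m^2$. The map $f^*$ induces injections
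$\calo/\mathfrak a_k\arrow\calo/\mathfrak a_{k+1}$ between spaces of
bounded dimension, so they are bijective for large $k$. It follows that
$f^*$ is surjective on $\calo/\m^2$. Thus $f$ embeds the irreducible
germ $(V,o)$ into itself, and so it is invertible.

\step{4} From now on $f$ is not invertible near $o$, so $\dim Z\leq n-2$
and $\pi_1(R_U\setminus Z)=G$. Put $X_U:=q^{-1}(U)$. By
Claim \ref{contraction} and Remark \ref{pi1}, the manifold $X_U$ is
connected, and $\pi_1(U\setminus\{o\})$ surjects onto both $\pi_1(X_U)$
and $G$. The meromorphic maps $\psi$ and $r^{-1}\circ q$ induce
homomorphisms in both directions which commute with these surjections.
Hence $\pi_1(X_U)=G$ for all $U$, and $\gamma$ induces $\phi$.

Choose a base point $x$ far down the end of $X$ and a path from $x$ to
$\gamma x$ in $X_U$. The path defines an element $t\in\pi_1(M)$, and we
get a homomorphism $G*_\phi\arrow\pi_1(M)$. Every compact subset of
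$\tilde M$ is moved into $X_U$ by all large powers of $\gamma$. Applied
to loops, this shows that the homomorphism is surjective. Applied to
discs, it shows that an element of $G$ which dies in $\pi_1(M)$ is
killed by a power of $\phi$. Every element of $G*_\phi$ with $\chi=0$
is conjugate to an element of $G$, so the homomorphism is injective.

Resolve the indeterminacy of $F^k$ by a modification $R'\arrow R$. The
preimage of $E$ in $R'$ has fundamental group $G$, and $F^k$ maps it
into $Z_k$. So $\phi^k$ factors through $\pi_1(Z)$ for large $k$.

\step{5} Let $P$ be the universal covering of $M$, with group $\pi$ and
classifying map $\beta:M\arrow B\pi$. Pull $P$ back to $R\setminus Z$
by $\psi$. As $Z$ has codimension at least $2$, the pull-back extends
to a covering $P_R$ of the compact manifold $\overline R=R\cup Y$, equal
to $P$ over $Y$. Choose a classifying map
$\beta_R:\overline R\arrow B\pi$ extending $\beta|_Y$. On
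$R_1:=W\cup_{\gamma Y}\overline R$, the maps $\beta$ and $\beta_R$ glue
to a map $\beta_1$. The class $\beta_*[M]$ is represented by the cycle
$\beta_{1*}[R_1]-\beta_{R*}[\overline R]$.

Both $R_1$ and $\overline R$ are resolutions of $\overline V$. Let $S$
be a resolution which dominates them, with the same boundary collar.
Outside a proper analytic subset of $S$, the two coverings induced on
$S$ both coincide with the pull-back of $P$ by $q^{-1}$, because
$q\circ\gamma=f\circ q$. This isomorphism extends over $S$, and it is
the identity over $Y$. So the two maps $S\arrow B\pi$ are homotopic
relative to $Y$. Since $S$ maps to $R_1$ and to $\overline R$ with
degree one, $\beta_*[M]=0$.

\step{6} Suppose that $K_M$ is pseudoeffective. Then $M$ carries a
non-zero measure whose density in holomorphic coordinates has
plurisubharmonic logarithm. Its pull-back by $\psi$ has the same
property wherever $\psi$ is holomorphic. Plurisubharmonic functions
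extend across analytic sets of codimension $\geq2$. Hence the pull-back
has bounded density on $\overline R$, and finite mass. But this mass is
the mass of $X$, which contains infinitely many fundamental domains.
This is a contradiction.
\end{proof}

\begin{corollary}
A compact complex manifold with a shell, $n\geq3$, has zero simplicial
volume. If it is aspherical, then it is LCK with potential, and hence
diffeomorphic to a Vaisman manifold.
\end{corollary}

\begin{proof}
The simplicial volume depends only on the image of $[M]$ in the
homology of $\pi_1(M)$, and it vanishes for manifolds with a
non-trivial circle action \cite{Gr}. This settles case (ii). It also
settles case (i), since a Vaisman manifold has a non-zero Killing
field.

If $M$ is aspherical, we are in case (i), and the identity of $M$
factors through $M_0$ up to homotopy. So $b_2(M)\leq b_2(M_0)$. A
non-trivial modification increases $b_2$, and therefore $M=M_0$.
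\end{proof}

\section{The class of a shell does not come from a hyperbolic group}

\begin{theorem}\label{main}
Let $M$ be a compact complex manifold with a shell, $n\geq3$, and let
$\rho:\pi_1(M)\arrow Q$ be a surjection through which $\chi$ factors.
Assume that $Q$ is linear over $\C$, or more generally has property
(Ab), and that $K:=\ker(\chi:Q\arrow\Z)$ is infinite. Then there are an
infinite finitely generated subgroup $A\subset K$ and an element
$z\in Q$ with $\chi(z)>0$, such that one of the following holds:
\begin{enumerate}
\item[(a)] $z$ centralizes $A$;
\item[(b)] $A$ is virtually abelian and $zAz^{-1}\subset A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $G=\pi_1(E)$ is built from the groups of the components $E_i$
and from the loops of the dual graph. If some $\pi_1(E_i)$ has infinite
image in $Q$, we extract from $F$ a dominant self-map of a projective
manifold and apply Theorem \ref{core}. If not, we show that the
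iterates of $F$ are uniformly Lipschitz on the dual graph. The second
argument is modelled on the Lipschitz estimates of
Boucksom--Favre--Jonsson \cite{BFJ} and on the non-expansion theorem of
Gignac--Ruggiero for surface singularities \cite{GR}.

\step{1} In case (i) of Theorem \ref{dichotomy}, $Q$ has a central
element $z$ with $\chi(z)>0$. Then $K\times\langle z\rangle$ has finite
index in $Q$, so $K$ is finitely generated, and we take $A=K$.

Assume now that we are in case (ii). Let $\sigma:G\arrow K$ be the
homomorphism given by $\rho$, and write $t$ also for its image in $Q$.
Then
\begin{equation}\label{equiv}
\sigma\circ\phi=\Ad(t)\circ\sigma .
\end{equation}
The group $K$ is the increasing union of the groups
$t^{-k}\sigma(G)t^k$. Hence $\sigma(G)$ is infinite.

\step{2} In this step and the next, we assume that the image of some
$\pi_1(E_i)$ in $K$ is infinite.

We first note how to compose rational maps $B_1\mero B_2\mero B_3$
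between projective manifolds when the first one lands in the
indeterminacy locus of the second. Resolve the second map by blow-ups
of $B_2$ with smooth centres. The first map lifts through each blow-up,
because the exceptional divisor is a Zariski locally trivial bundle
over the centre. Blow-ups do not change $\pi_1$. So we get a rational
map $B_1\mero B_3$, not unique in general, which induces the composition
of the two homomorphisms of fundamental groups.

Consider quadruples $(B,\sigma_B,\tau,z)$, where $B$ is a connected
projective manifold, $\sigma_B:\pi_1(B)\arrow K$ has infinite image,
$\tau:B\mero B$ is a rational map, $z\in Q$, and
\[ \sigma_B\circ\tau_*=\Ad(z)\circ\sigma_B,\qquad\chi(z)>0. \]
Changing the path used to define $\tau_*$ only multiplies $z$ by an
element of $K$.

Such quadruples exist. Indeed, $F$ is holomorphic at a general point of
$E_i$, and restricts to a rational map from $E_i$ to some $E_j$. By
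\eqref{equiv}, this map intertwines the homomorphisms from $\pi_1(E_i)$
and $\pi_1(E_j)$ to $K$, up to conjugation by an element with $\chi=1$.
In particular, the image of $\pi_1(E_j)$ is again infinite. Repeating
this, we reach a cycle of components, and we compose the maps along the
cycle.

Choose a quadruple with $\dim B$ minimal. Then $\tau$ is dominant.
Otherwise, write $\tau=\nu\circ\tau'$, where $\nu:B'\arrow B$ is a
resolution of the closure of the image of $\tau$, and put
$\sigma_{B'}:=\sigma_B\circ\nu_*$. Then
$\sigma_{B'}\circ\tau'_*=\Ad(z)\circ\sigma_B$, so $\sigma_{B'}$ has
infinite image. Composing $\nu$ and $\tau'$ as above gives a quadruple
$(B',\sigma_{B'},\tau'\circ\nu,z)$ of smaller dimension.

\step{3} After modifying $B$ and replacing $\tau$ by an iterate, we may
assume by Theorem \ref{core} that the core $\mathfrak c:B\arrow C$ is
holomorphic and that $\mathfrak c\circ\tau=\mathfrak c$. Let
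$B^0\arrow C^0$ be its smooth part over a smooth Zariski open set
$C^0$, and let $B_y$ be a very general fibre. The sequence
\[ \pi_1(B_y)\arrow\pi_1(B^0)\arrow\pi_1(C^0)\arrow1 \]
is exact, and $\pi_1(B^0)$ surjects onto $\pi_1(B)$. So the image $N$
of $\pi_1(B_y)$ is a finitely generated normal subgroup of
$H:=\sigma_B(\pi_1(B))$. By (Ab), $N$ is virtually abelian.

Take a general base point $x\in B_y$, and define $\tau_*$ by a path from
$x$ to $\tau(x)$ inside $B_y$. Since $\tau$ restricts to a rational
self-map of $B_y$, we have $zNz^{-1}\subset N$. If $N$ is infinite,
then (b) holds with $A=N$.

Assume that $N$ is finite. A general loop in $B^0$ and its image under
$\tau$ have the same projection to $C^0$. Therefore $zgz^{-1}\in Ng$
for all $g\in H$. So $\Ad(z)$ permutes each of the finite sets $Ng$,
and a positive power of $z$ centralizes $H$. Thus (a) holds with $A=H$.

\step{4} It remains to treat the case where every $\pi_1(E_i)$ has
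finite image in $K$. Now put $H:=\sigma(G)$, and let $\hat R\arrow R_U$
be the connected covering with group $H$. Let $\Delta$ be the graph
whose vertices are the irreducible components of the preimage of $E$,
two of them being adjacent when they meet. These components are
compact, and distinct components over the same $E_i$ are disjoint. The
graph $\Delta$ is connected and locally finite, and $H$ acts on it with
finite stabilizers and finitely many orbits. Let $d$ be the distance in
$\Delta$.

By \eqref{equiv}, $F^k$ lifts to a meromorphic map $\hat F_k$, from a
neighbourhood of the preimage of $E$ to $\hat R$, such that
\[ \hat F_k\circ g=(t^kgt^{-k})\circ\hat F_k,\qquad g\in H. \]
For each vertex $a$, choose a vertex $\Phi_k(a)$ which contains the
image of the general point of $a$. We shall prove that there is a
constant $L$, {\em independent of $k$}, such that
\begin{equation}\label{lip}
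d(\Phi_k(a),\Phi_k(b))\leq L\quad\text{for all adjacent } a,b.
\end{equation}

Write $I\calo_R=\calo(-\Theta)$, where $\Theta=\sum\alpha_iE_i$ and all
$\alpha_i>0$. This line bundle is ample over $V$. After replacing $I$
by a power, we can therefore find $\m$-primary ideals $J_i$ with
$J_i\calo_R=\calo(-\Theta-E_i)$. Choose $N_0$ such that $\m^{N_0}$ is
contained in $I$ and in all the $J_i$.

Fix a component $\Sigma$ of $a\cap b$, and let $x_1,x_2$ be local
equations of $a,b$ at a general point of $\Sigma$. For $s\in[0,1]$ and
$h\in\calo$, let $v_s(h)$ be the minimum of $(1-s)j_1+sj_2$ over the
monomials $x_1^{j_1}x_2^{j_2}$ which occur in the expansion of
$h\circ r$ along $\Sigma$. For an ideal, let $v_s$ be the minimum over
its elements. These are concave, piecewise linear functions of $s$.

As $v_s(\m)\geq1$, Claim \ref{izumi} gives
$\ord(h)\leq v_s(h)\leq C_0\ord(h)$. Put
$\mu_k:=\min\{\ord(h\circ f^k)\mid h\in\m\}$ and $C_1:=N_0C_0$. Then
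the concave functions
\[ s\mapsto v_s(f^{k*}I)/\mu_k,\qquad s\mapsto v_s(f^{k*}J_i)/\mu_k \]
take values in $[1,C_1]$. So each has total variation at most $2C_1$.
Consequently the function
\[ \xi_i(s):=\alpha_i\left(\frac{v_s(f^{k*}J_i)}{v_s(f^{k*}I)}-1\right) \]
has total variation at most $4\alpha_iC_1^2$ on $[0,1]$, for every $k$.

\step{5} Blow up $\Sigma$, and then repeatedly blow up the
intersections of consecutive divisors over $\Sigma$. This gives a chain
of divisors $a=D_0,D_1,\dots,D_\ell=b$. The valuation $\ord_{D_m}$ is
proportional to $v_{s_m}$, where $0=s_0<\dots<s_\ell=1$, and any given
finite set of rational numbers in $[0,1]$ can be included among the
$s_m$. We include the points at which $v_s(f^{k*}I)$ is not linear.
Then, at a general point of $D_m\cap D_{m+1}$ over $\Sigma$, the ideal
$f^{k*}I$ is generated by a single monomial. Since $r$ is the blow-up
of $I$, the map $\hat F_k$ is holomorphic at such a point. Let $y_m$ be
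its value there.

For a vertex $l$ lying over $E_i$, put
\[ w_m(l):=\frac{\alpha_i\,\ord_{D_m}(\hat F_k^*l)}
{\ord_{D_m}(f^{k*}I)}. \]
This is a probability measure on the vertices of $\Delta$. Its support
consists of the components which contain $\hat F_k(D_m)$, and the
vertices over $E_i$ have total mass $\xi_i(s_m)$. Both $w_m$ and
$w_{m+1}$ are supported on the components through $y_m$. These
components are pairwise adjacent and lie over distinct $E_i$. Therefore
\[ \sum_m\|w_{m+1}-w_m\|_{1}
=\sum_{m,i}|\xi_i(s_{m+1})-\xi_i(s_m)|\leq4C_1^2\sum_i\alpha_i. \]
Let $\delta_m$ be the mean of the function $d(\Phi_k(a),\cdot)$ with
respect to $w_m$. This function varies by at most $1$ on the components
through $y_m$, so $|\delta_{m+1}-\delta_m|\leq\|w_{m+1}-w_m\|_1$. We
also have $\delta_0\leq1$ and
$\delta_\ell\geq d(\Phi_k(a),\Phi_k(b))-1$. This proves \eqref{lip},
with $L=2+4C_1^2\sum\alpha_i$.

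\step{6} Fix a vertex $a$ and generators $g_1,\dots,g_p$ of $H$. The
components $\Phi_k(g_ia)$ and $t^kg_it^{-k}\,\Phi_k(a)$ both contain the
image of $g_ia$, so they meet. By \eqref{lip},
\[ d\big(t^kg_it^{-k}\,\Phi_k(a),\,\Phi_k(a)\big)\leq L\,d(g_ia,a)+1. \]
Choose $u_k\in H$ which moves $\Phi_k(a)$ into a fixed finite set of
vertices, and put $z_k:=u_kt^k$. The elements $z_kg_iz_k^{-1}\in H$
move a vertex of this finite set by a bounded distance. Since $H$ acts
properly on $\Delta$, they lie in a finite subset of $H$ which does not
depend on $k$. Hence there are $k<k'$ with
$z_kg_iz_k^{-1}=z_{k'}g_iz_{k'}^{-1}$ for all $i$. The element
$z:=z_k^{-1}z_{k'}$ centralizes $H$, and $\chi(z)=k'-k>0$. Thus (a)
holds with $A=H$.
\end{proof}

\begin{corollary}\label{hyperbolic}
Let $M$ be a compact complex manifold with a shell, $n\geq3$, and let
$Q$ be a non-elementary word hyperbolic group with property (Ab), for
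instance a linear one. Then $\chi$ does not factor through any
surjection $\pi_1(M)\arrow Q$. If such a surjection exists, then
$b_1(M)>b_1(Q)$. In particular, $\pi_1(M)$ is not isomorphic to $Q$.
\end{corollary}

\begin{proof}
Suppose that $\chi$ factors. As $Q$ is not virtually cyclic, $K$ is
infinite, and Theorem \ref{main} gives $A$ and $z$. In case (a), the
group $\langle A,z\rangle$ centralizes an element of infinite order. In
case (b), it is amenable. In a hyperbolic group, both kinds of
subgroups are virtually cyclic. Since $\chi(z)\neq0$, the kernel of
$\chi$ on $\langle A,z\rangle$ is then finite. This is impossible,
because it contains $A$.

If $b_1(M)=b_1(Q)$, then every homomorphism $\pi_1(M)\arrow\Z$ factors
through $Q$. This gives the remaining assertions.
\end{proof}

The corollary applies to non-abelian free groups, and to all cocompact
lattices in $\mathrm{SO}(m,1)$, $m\geq2$, and $\mathrm{SU}(m,1)$,
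$m\geq1$. So the non-existence results quoted in (1) and (2) of the
Introduction hold for every manifold with a shell. It also excludes the
groups of closed fibred hyperbolic $3$-manifolds, although these are
mapping tori of surface groups.

\section{LCK manifolds from automorphisms of projective manifolds}
\label{examples}

We show that case (ii) of Theorem \ref{dichotomy} contains LCK
manifolds with large fundamental groups, and that alternative (b) of
Theorem \ref{main} cannot be omitted.

\begin{proposition}
Let $\tau$ be an automorphism of a connected projective manifold $B$ of
dimension $n-2\geq1$. There is a compact LCK manifold $M$ of dimension
$n$ with a shell, such that $\pi_1(M)=\pi_1(B)\rtimes_{\tau_*}\Z$. Its
Lee class is a non-zero multiple of $\chi$, which is the projection to
$\Z$.
\end{proposition}

\begin{proof}
We build a monomial contraction of a cone over $B\times\mathbb P^1$,
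and construct the metric as Brunella does for Kato surfaces \cite{Br}.

\step{1} Let $\mathcal L$ be very ample on $B$. For large $m$, let $D$
be the union of one member of each of the linear systems $|\mathcal L|$,
$|\tau^*\mathcal L|$, $|m\mathcal L-\tau^*\mathcal L|$ and
$|m\tau^*\mathcal L-\mathcal L|$. Taking positive combinations of these
members, we find effective divisors with support exactly $D$ in some
multiple of $\tau^*\mathcal L$, and in $j\mathcal L-\tau^*\mathcal L$
for all large $j$.

Let $(V^a,o)$ be the normal affine cone obtained by contracting the
zero section of $\mathcal L^{-1}\oplus\mathcal L^{-1}$. Take
$(a_{ij})\in\mathrm{SL}(2,\Z)$ with large positive entries, and
sections $s_i$ of
$\mathcal L^{a_{i1}+a_{i2}}\otimes\tau^*\mathcal L^{-1}$ which vanish
exactly on $D$. Define $f:V^a\arrow V^a$ by
\[ f(b;x_1,x_2)=\big(\tau(b);\ s_1(b)\,x_1^{a_{11}}x_2^{a_{12}},\
s_2(b)\,x_1^{a_{21}}x_2^{a_{22}}\big). \]
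Then $f^*\m\subset\m^2$. The map $f$ sends
$\{x_1x_2\neq0,\ b\notin D\}$ isomorphically onto
$\{x_1x_2\neq0,\ b\notin\tau(D)\}$, and sends all other points to $o$.
Since $\tau(D)$ is the support of a divisor in a multiple of
$\mathcal L$, the second of these sets is $\{h_0\neq0\}$ for a regular
function $h_0$.

Let $w_1,\dots,w_N\in\m$ generate the coordinate ring of $V^a$. After
replacing $h_0$ by a power, we can write $w_i=f^*h_i/f^*h_0$ with
$h_i\in\m$. By the Nullstellensatz, $f^*\m^j\subset(f^*h_0)$ for some
$j$. Let $p:V'\arrow V^a$ be the blow-up of the $\m$-primary ideal
$(h_0,\dots,h_N)+\m^j$. Then $f^*$ identifies the ring of the chart on
which $h_0$ generates this ideal with the ring of $V^a$. So
$f=p\circ\iota$ for an open embedding $\iota:V^a\arrow V'$.

\step{2} Put $V:=\{|w|^2<\epsilon\}$. If $\epsilon$ is small, then
$|w\circ f|^2<\epsilon/4$ on $\overline V$. Let $S$ be the sum of the
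squared moduli of generators of the above ideal, including
$h_0,\dots,h_N$. Let $\kappa$ be a cut-off function, equal to $1$ on
$\{|w|^2\leq3\epsilon/4\}$ and to $0$ near $\partial V$. For small
$\delta>0$, the form $dd^c(|w|^2+\delta\kappa\log S)$ on
$\overline V\setminus\{o\}$ extends to a K\"ahler form $\omega$ on
$p^{-1}(\overline V)$.

In the chart $\iota$, consider the exhaustion function
\[ P:=|w\circ f|^2+\delta\log\big(f^*S/|f^*h_0|^2\big). \]
On the compact set $\{P\leq\epsilon/2\}$ it is a potential of $\omega$,
and $P<\epsilon/3$ on $\overline V$ if $\delta$ is small. On this
compact set, replace $P$ by a regularized maximum of $P$ and
$\epsilon/3+c|w|^2$, with $0<c\ll1$. The new K\"ahler form equals
$dd^c|w|^2$ near $p^{-1}(\partial V)$ and $c\,dd^c|w|^2$ near
$\iota(\partial V)$.

The singularities of $p^{-1}(\overline V)\setminus\iota(V)$ form a
compact subset of its interior. Resolve them by blow-ups. The result
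$W$ has a K\"ahler form which is unchanged near the boundary. Gluing
the two boundary components by $\iota\circ p$, we obtain an LCK
manifold $M$ with shell $\partial V$, monodromy $c$ and contraction $f$.

This contraction is not invertible near $o$. We may take
$E=B\times\mathbb P^1$, and then $\phi=\tau_*$. The formula for
$\pi_1(M)$ follows from Theorem \ref{dichotomy}.
\end{proof}

\begin{remark}
Let $B$ be an abelian variety, and suppose that no eigenvalue of
$\tau_*$ on $H_1(B)$ is a root of unity. Then no element $z$ with
$\chi(z)\neq0$ commutes with a non-trivial element of $\ker\chi$. So,
for $Q=\pi_1(M)$, only alternative (b) of Theorem \ref{main} holds. In
particular, $M$ is not homotopy equivalent to a modification of an LCK
manifold with potential, or to a Kato manifold.
\end{remark}

\end{document}
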